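\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rr}{range}
\DeclareMathOperator{\sz}{size}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P/poly}}
\newcommand{\lab}[1]{\mathsf{#1}}

\title[Distortion and circuit complexity]{Distortion and the circuit complexity of shift automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The range of an automorphism of a shift gives a lower bound for its word length, and it is an open problem whether slow growth of the range forces distortion. We show that for automorphisms of a full shift, once the shift may be enlarged, the quantity that governs distortion is Boolean circuit size. There is a single finitely generated group of subshift automorphisms that contains an enlargement of every automorphism $\phi$ of a given full shift, and in which the growth of the word lengths of its powers is polynomially equivalent to the growth of the circuit sizes of the powers of $\phi$. Up to a polynomial, no other enlargement does better. We deduce that every automorphism of logarithmic range has a polylogarithmically distorted enlargement if and only if $\PSPACE\subset\Ppoly$.
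\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a finite alphabet and let $X\subset\Sigma^\Z$ be a subshift, with automorphism group $\Aut(X)$. The powers of $\phi\in\Aut(X)$ can be measured in two ways. One is algebraic: the word length $\ell_S(\phi^n)$ with respect to a finite set $S\subset\Aut(X)$. The other is dynamical: the range $\rr(\phi^n)$ of the block code defining $\phi^n$. An element of infinite order is \emph{distorted} if the first quantity is sublinear in $n$ for some $S$, and is \emph{range distorted} if the second is. Since the range is at most a constant multiple of the word length, distortion implies range distortion. Cyr, Franks, Kra and Petite~\cite{CFKP} used this to exclude exponentially distorted elements from the automorphism groups of zero entropy shifts, and they left open whether the implication can be reversed~\cite[Section~3.1]{CFKP}.

There is evidence that it can. Guillon and Salo~\cite{GS} obtained an automorphism of a full shift with logarithmic range growth from the SMART machine of Cassaigne, Ollinger and Torres-Avil\'es~\cite{COT}, and conjectured that it is distorted. Callard and Salo~\cite{CS} then proved that a version of it satisfies $\ell_S(\phi^n)=O(\log^4n)$, giving the first distorted automorphism of a shift. Their proof rests on a detailed analysis of this one machine, and does not give a criterion for distortion.

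We give such a criterion for all automorphisms of full shifts, up to a polynomial and after enlarging the shift. Let $C_\phi(n)$ be the largest of the Boolean circuit sizes of the block codes $\phi^m$, $|m|\le n$. A short word for $\phi^m$ yields a small circuit, even if the word uses automorphisms of a larger shift (Proposition~\ref{prop:lower}). Our main result is the converse. For each full shift $X$ we construct a subshift $Z$ and a finite set $S\subset\Aut(X\times X\times Z)$ such that for every $\phi\in\Aut(X)$, the map $\hat\phi=\phi\times\phi^{-1}\times\id$ lies in $\langle S\rangle$ and
\[
c^{-1}\,C_\phi(n)^{1/2}\ \le\ 1+\max_{|m|\le n}\ell_S(\hat\phi^m)\ \le\ c\,C_\phi(n)^{K}.
\]
Here $c$ depends on $\phi$ and $K$ is absolute (the precise statement is Theorem~\ref{thm:main}).

This turns the comparison of range and word length into a problem of complexity theory, and we identify the problem. In Theorem~\ref{thm:hard} we show that any computation in polynomial space can be carried out by an automorphism whose range grows only logarithmically. It follows that logarithmic range always gives polylogarithmic word length, in some enlargement, if and only if $\PSPACE\subset\Ppoly$ (Theorem~\ref{thm:equiv}). This inclusion is expected to fail, as it would collapse the polynomial hierarchy~\cite{KL}. If it fails, then some exponentially range distorted automorphism of a full shift is not exponentially distorted.

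The closest analogue of our main theorem is Birget's description of circuit size as word length in the Thompson groups, for certain infinite generating sets~\cite{Bi1,Bi2}. The main obstacle in our setting is that a general circuit needs blank workspace, whereas an identity between automorphisms must hold at every point, including those at which the generators have already filled the workspace. The approach of~\cite{CS} uses Barrington's theorem~\cite{Ba}, which needs no blank space but is efficient only for circuits of logarithmic depth. In our subshift $Z$, a single automorphism runs infinitely many circuits periodically in time, and the remaining generators have access to a circuit only when its workspace is blank. Storing a sequence of maps in one generator and extracting them with commutators is a familiar way to produce distortion in transformation groups~\cite{CF,Av}.

The results have limits that should be stated. The upper bound holds in the enlarged shift, and not necessarily in $\Aut(X)$. We do not decide the converse problem of~\cite{CFKP} unconditionally, and we make no progress on the question, also asked there, of whether ${\rm SL}(3,\Z)$ embeds in the automorphism group of a shift. Some problems raised by the proofs are collected in Section~\ref{sec:questions}.

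\section{Background on shifts and circuits}

\subsection{Subshifts and automorphisms}
All alphabets are finite and have at least two letters. We write $x[n]$ for the letter of $x\in\Sigma^\Z$ at the site $n$, and $(\sigma x)[n]=x[n+1]$. A \emph{subshift} is a nonempty closed set $X\subset\Sigma^\Z$ with $\sigma X=X$, and $\Sigma^\Z$ is a \emph{full shift}. A product of subshifts is a subshift over the product alphabet.

A continuous map $\phi$ between subshifts that commutes with $\sigma$ is a sliding block code~\cite{H}: for some $R\ge0$, the letter $\phi(x)[0]$ is a function of $x[-R],\dots,x[R]$. The least such $R$ is $\rr(\phi)$. For $\phi\in\Aut(X)$ we set
\[
R_\phi(n)=\max_{|m|\le n}\rr(\phi^m),
\]
and say that $\phi$ has \emph{logarithmic range} if $R_\phi(n)=O(\log n)$. In the terminology of~\cite{CFKP}, this means that $\phi$ and $\phi^{-1}$ are exponentially range distorted.

For a finite subset $S$ of a group, $\ell_S$ denotes word length on $\langle S\rangle$ with respect to $S\cup S^{-1}$. An element $g$ of infinite order is \emph{exponentially distorted} if $\ell_S(g^n)=O(\log n)$ for some finite $S$ with $g\in\langle S\rangle$, and is \emph{polylogarithmically distorted} if $\ell_S(g^n)=(\log n)^{O(1)}$ for some such $S$.

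\subsection{Circuits}
We refer to~\cite{AB} for complexity theory. Our Boolean circuits have gates with at most two inputs, and the \emph{size} of a circuit counts both its inputs and its gates. The class $\Ppoly$ consists of the languages $\CL\subset\{0,1\}^*$ for which $\CL\cap\{0,1\}^m$ is recognized by a circuit of size polynomial in $m$, and $\PSPACE$ consists of the languages decidable in polynomial space.

We identify $\Sigma$ with the cyclic group $\{0,\dots,|\Sigma|-1\}$ and code letters by their binary expansions.

\begin{defn}
For $\phi\in\Aut(\Sigma^\Z)$, let $\sz(\phi)$ be the least size of a circuit that, for some $R$, computes $\phi(x)[0]$ from $x[-R],\dots,x[R]$. Set
\[
C_\phi(n)=\max_{|m|\le n}\sz(\phi^m).
\]
\end{defn}

Since inputs are counted, $\rr(\phi)\le\sz(\phi)$. There are $2^{O(s^2)}$ circuits of size at most $s$, and so if $\phi$ has infinite order then
\begin{equation}\label{eq:count}
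\log n=O\bigl(C_\phi(n)^2\bigr).
\end{equation}

\subsection{Reversible Turing machines}
We use two results about machines with one tape and one head, both only in Section~\ref{sec:range}. For the first, every transition writes a symbol and moves the head by one cell. A deterministic machine of this kind is \emph{reversible} if any two distinct transitions entering the same state move in the same direction and write different symbols. We assume, as usual, that no transition enters the initial state and that none leaves the accepting state.

\begin{thm}[Lange, McKenzie \& Tapp~\cite{LMT}]\label{thm:LMT}
Let $s(m)\ge m$ be a polynomial. A language decidable in space $s(m)$ is decided in space $O(s(m))$ by a reversible machine that halts on every input.
\end{thm}

The second concerns the SMART machine of~\cite{COT}; for the bound on its movement, see~\cite{GS} and~\cite[Section~1.3.1]{CS}. A \emph{configuration} consists of a state, a head position and an arbitrary bi-infinite tape.

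\begin{thm}\label{thm:smart}
There is a Turing machine $\mathcal M$, moving its head by at most one cell per step, that acts bijectively on configurations and has no periodic configuration. In $n$ steps its head moves by $O(\log n)$ cells, uniformly over all configurations.
\end{thm}

\section{Word length and circuit size}

\subsection{Circuit obstructions to distortion}
An automorphism can only become more distorted when more generators are available. We allow those provided by any larger system of the following kind.

\begin{defn}
Let $\phi\in\Aut(X)$. An automorphism $\Phi$ of a subshift $Y$ is an \emph{enlargement} of $\phi$ if there are a subshift $V$, an automorphism $\chi\in\Aut(V)$ and an injective sliding block code $\iota\colon X\times V\to Y$ such that $\Phi\circ\iota=\iota\circ(\phi\times\chi)$.
\end{defn}

Taking $V$ to be a point, we see that $\phi$ is an enlargement of itself.

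\begin{prop}\label{prop:lower}
Let $\Phi\in\Aut(Y)$ be an enlargement of $\phi\in\Aut(\Sigma^\Z)$, and let $S\subset\Aut(Y)$ be finite with $\Phi\in\langle S\rangle$. There is a constant $c$ such that for all $m\in\Z$,
\[
\sz(\phi^m)\le c\,\bigl(1+\ell_S(\Phi^m)\bigr)^2.
\]
\end{prop}

\begin{proof}
Fix $v\in V$ and put $\ell=\ell_S(\Phi^m)$. We obtain $\phi^m(x)$ from $(x,v)$ by applying $\iota$, then $\ell$ elements of $S\cup S^{-1}$, and then the first coordinate of $\iota^{-1}$. These $\ell+2$ block codes come from a fixed finite list. Hence $\phi^m(x)[0]$ is computed by a triangular array of $O((\ell+1)^2)$ applications of their local rules, each of which is a circuit of bounded size. The letters of $v$ enter as constants.
\end{proof}

\subsection{The converse}
When the subshift $Z$ is understood and $\psi\in\Aut(X)$, we write
\[
\hat\psi=\psi\times\psi^{-1}\times\id\in\Aut(X\times X\times Z).
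\]
This is an enlargement of $\psi$, and $\widehat{\psi^m}=\hat\psi^m$. The next theorem is proved in Section~\ref{sec:construction}.

\begin{thm}\label{thm:sequence}
Let $X$ be a full shift, let $\psi_1,\psi_2,\dots$ be any sequence in $\Aut(X)$, and put
\[
w_k=k+\sz(\psi_k)+\sz(\psi_k^{-1}).
\]
There are a subshift $Z$ and a finite set $S\subset\Aut(X\times X\times Z)$ such that $\hat\psi_k\in\langle S\rangle$ and $\ell_S(\hat\psi_k)=O(w_k^{104})$ for all $k$.
\end{thm}

We have not tried to optimize the exponent.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ with the following property. For every full shift $X$ there are a subshift $Z$ and a finite set $S\subset\Aut(X\times X\times Z)$ such that every $\phi\in\Aut(X)$ satisfies $\hat\phi\in\langle S\rangle$ and, for some $c=c(\phi)$ and all $n\ge1$,
\[
c^{-1}\,C_\phi(n)^{1/2}\le1+\max_{|m|\le n}\ell_S(\hat\phi^m)\le c\,C_\phi(n)^K.
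\]
\end{thm}

\begin{proof}
Enumerate the countable group $\Aut(X)$ as $\phi_1,\phi_2,\dots$. List the automorphisms $\phi_i^{2^e}$, for $i\ge1$ and $e\ge0$, in order of increasing $i+e$, so that $\phi_i^{2^e}$ has index at most $(i+e)^2$. Let $Z$ and $S$ be given by Theorem~\ref{thm:sequence} for this list.

The lower bound is Proposition~\ref{prop:lower}. For the upper bound, we may assume that $\phi=\phi_i$ has infinite order. If $|m|\le n$, then writing $|m|$ in binary gives
\[
\ell_S(\hat\phi^m)\le\sum_{2^e\le n}O\Bigl(\bigl((i+e)^2+2C_\phi(n)\bigr)^{104}\Bigr).
\]
By~\eqref{eq:count}, the right-hand side is $O(C_\phi(n)^{418})$.
\end{proof}

By Proposition~\ref{prop:lower}, the group $\langle S\rangle$ is optimal up to a polynomial, among all enlargements and all finite generating sets, for all $\phi$ at once.

\section{A subshift that runs circuits}\label{sec:construction}

In this section we prove Theorem~\ref{thm:sequence}. We fix $X=\Sigma^\Z$ and the sequence $(\psi_k)$. Implied constants depend only on $\Sigma$.

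\subsection{Clean programs}
Let $D$ be the abelian group $\Sigma\times\Z/2\Z$. A \emph{program} has registers $0,\dots,M-1$, each holding an element of $D$ and each designated as a \emph{data} register or a \emph{work} register. It consists of a finite list of \emph{gates}, where a gate is a permutation of $D\times D$ applied to a pair of registers $i<i'$. A state of the registers is \emph{clean} if every work register holds $0$. The program is \emph{clean} if it maps clean states to clean states, in which case it permutes them.

The following is Bennett's construction~\cite{Be}, in the form that we need.

\begin{lemma}\label{lem:bennett}
Let $\pi$ be a permutation of $\Sigma^L$ such that $\pi$ and $\pi^{-1}$ are computed by circuits of size at most $s$. There is a clean program with $L$ data registers, and with $O(s)$ registers and gates in all, that on clean states applies $\pi$ to the first coordinates of the data registers and fixes their second coordinates.
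\end{lemma}

\begin{proof}
For any function $F\colon D\to D$, the map $(d,d')\mapsto(d,d'+F(d))$ is a gate. Such gates can copy the binary digits of a letter into unused work registers. They can also simulate a Boolean gate: add its two input bits to the two coordinates of an unused register, and then add the output bit to another one. So we can evaluate a circuit, add the output letters digit by digit to the first coordinates of $L$ chosen registers, and undo the evaluation. Subtraction is done in the same way. Using $L$ further work registers, we perform
\[
(a,0)\mapsto(a,\pi a)\mapsto(a-\pi^{-1}(\pi a),\pi a)=(0,\pi a)\mapsto(\pi a,0)
\]
on first coordinates, the last step consisting of $L$ exchanges.
\end{proof}

Put $L_k=6w_k+1$. Identify the points of $X$ fixed by $\sigma^{L_k}$ with words indexed by $[-3w_k,3w_k]$, and let $\pi_k$ be the permutation of these words induced by $\psi_k$. Both $\pi_k$ and $\pi_k^{-1}$ have circuits of size $O(w_k^2)$.

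For $j\ge1$ put $s_j=2^{2^j}$. At most $s_j$ indices $k$ satisfy $w_k\le s_j$. Let $\Pi_j$ be the clean program that runs the programs of Lemma~\ref{lem:bennett} for all these $\pi_k$ on disjoint sets of registers, and has one additional data register that it does not use. It has $M_j\ge1$ registers and $T_j\ge0$ gates, with $M_j,T_j=O(s_j^3)$. Define
\[
\Delta_j=10M_j,\qquad N_j=(T_j+3)\Delta_j,\qquad q_1=1,\qquad q_{j+1}=3N_jq_j.
\]
Since $N_j=O(s_j^6)$ and $s_1s_2\cdots s_j\le s_j^2$, we have
\begin{equation}\label{eq:period}
q_{j+1}\le 2^{O(j)}s_j^{12}=O(s_j^{13}).
\end{equation}

\subsection{The subshift $Z$}
Consider a full shift with three tracks, which we call the \emph{stationary}, \emph{right} and \emph{left lanes}. Each cell of each lane has a \emph{content} in $D$ and may carry a \emph{label}. The possible labels are
\begin{itemize}
\item $\lab{data}$, $\lab{work}$ and $\lab{beacon}$ in the stationary lane;
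\item $\lab{end}$, $\lab{open}$ and each $\theta\in\Sym(D\times D)$ in the right lane;
\item $\lab{start}$, $\lab{return}$ and $\lab{open}$ in the left lane.
\end{itemize}
A site at which all three cells carry labels is a \emph{meeting}. At a meeting, write $U,R,L$ for the stationary, right and left contents, and act on them according to the pair of right and left labels:
\begin{center}
\begin{tabular}{ll}
$(\theta,\lab{start})$: & exchange $U$ and $R$;\\
$(\theta,\lab{return})$: & replace $(R,U)$ by $\theta(R,U)$, then exchange $R$ and $L$;\\
$(\lab{end},\lab{return})$: & exchange $U$ and $L$;\\
any other pair: & do nothing.
\end{tabular}
\end{center}
Let $\beta$ be the automorphism that acts in this way at every meeting, and then moves the right lane one site to the right and the left lane one site to the left. Labels move with their cells and never change.

We now fix one arrangement of labels. The labels of \emph{level} $j$ are placed at sites
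\[
\xi_j(i)=q_j(3i+1),\qquad i\in\Z,
\]
and we call $i$ the \emph{index} of such a label. Different levels use different sites, because the sites of all higher levels are divisible by $3q_j$. Dropping the subscript $j$, we place labels at the following indices and at all their translates by multiples of $N$.
\begin{enumerate}
\item In the stationary lane, each index $0\le i<M$ is labeled $\lab{data}$ or $\lab{work}$, according to the type of register $i$ of $\Pi_j$. The index $M$ is labeled $\lab{beacon}$.
\item Suppose that gate number $g$ of $\Pi_j$, where $1\le g\le T$, applies $\theta$ to the registers $i<i'$, and put $d=i'-i$. The right lane has $\theta$ at $i-g\Delta$ and $\lab{end}$ at $i-2d-g\Delta$. The left lane has $\lab{start}$ at $i+g\Delta$ and $\lab{return}$ at $i+2d+g\Delta$.
\item For $g=T+1$ and each $0\le i\le M$, the right lane has $\lab{open}$ at $i-g\Delta$ and the left lane has $\lab{open}$ at $i+g\Delta$.
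\end{enumerate}
As $\Delta=10M$, no cell receives two labels. The labels of level $j$ are invariant under translation by $q_{j+1}$ sites. For each $b\in\Z$, we regard the stationary cells with indices $bN,\dots,bN+M-1$ as a copy of the registers of $\Pi_j$.

Let $Z_0$ be the set of points with this arrangement of labels in which the cells labeled $\lab{data}$ have arbitrary contents and all other cells have content $0$. Define
\[
Z_t=\beta^tZ_0,\qquad Z=\overline{\bigcup_{n,t\in\Z}\sigma^nZ_t}.
\]
Then $Z$ is a subshift and $\beta\in\Aut(Z)$. We refer to $t$ as the \emph{time}.

A meeting at which both moving labels are $\lab{open}$ is a \emph{port} if its stationary label is $\lab{data}$, and is a \emph{lit beacon} if its stationary label is $\lab{beacon}$. Call the time $t$ \emph{$j$-good} if
\[
t\equiv3q_j(T_j+1)\Delta_j\pmod{q_{j+1}}.
\]

\begin{lemma}\label{lem:lanes}
Let $z\in Z_t$ and $j\ge1$, and put $p=q_{j+1}$.
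\begin{enumerate}
\item[(i)] Under iteration of $\beta$, the contents of cells of different levels evolve independently. If $t$ is $j$-good, then the effect of $\beta^p$ on level $j$ is to apply $\Pi_j$ to each copy of its registers, all of which are clean.
\item[(ii)] Any change of the stationary contents at the ports of $z$ gives another point of $Z_t$.
\item[(iii)] Let $i$ be a data register of $\Pi_j$ and put $\delta=3q_j(M_j-i)$. The set of ports $n$ of $z$ such that $n+\delta$ is a lit beacon is $\xi_j(i)+p\Z$ if $t$ is $j$-good, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We first list all meetings. Suppose that right, stationary and left labels start at sites $n_R,n_U,n_L$ and meet at time $t$. Then $n_R+t=n_U=n_L-t$, and so $n_R+n_L-2n_U=0$. Consider the lowest of their three levels, and write $q,M,T,\Delta,N$ for its parameters. Modulo $3$, each of $n_R/q$, $n_L/q$ and $-2n_U/q$ is $1$ if the corresponding label has this lowest level, and is $0$ otherwise. Their sum vanishes, and so the three labels have the same level. This proves the independence in~(i). It also shows that $t=3q\tau$ for an integer $\tau$.

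Modulo $N$, the indices of the three labels are $r-g\Delta$, $u$ and $l+g'\Delta$, where
\[
-2M\le r\le M,\quad 0\le u\le M,\quad 0\le l\le3M,\quad 1\le g,g'\le T+1.
\]
The condition for a meeting is $(g'-g)\Delta+(r+l-2u)\equiv0\pmod N$. Since $\Delta$ divides $N$ and $|r+l-2u|\le4M<\Delta$, it forces $r+l=2u$ and $g=g'$. Moreover $\tau\equiv g\Delta+u-r\pmod N$.

For $g\le T$, with $i,i',d,\theta$ as in~(2), the meetings that have an effect are therefore exactly the following.
\begin{center}
\begin{tabular}{lll}
labels & register & $\tau\bmod N$\\ \hline
$(\theta,\lab{start})$ & $i$ & $g\Delta$\\
$(\theta,\lab{return})$ & $i'$ & $g\Delta+d$\\
$(\lab{end},\lab{return})$ & $i$ & $g\Delta+2d$
\end{tabular}
\end{center}
Suppose the moving cells have content $0$ beforehand. The first meeting puts the value of register $i$ into the right lane, which carries it to register $i'$. The second applies $\theta$ and puts the first output into the left lane, which carries it back. The third returns it to register $i$. So the gate is applied in every copy of the registers, and the moving cells again have content $0$. Since $2d<\Delta$, the gates are applied one after another, and the whole program is run once as $\tau$ passes from one multiple of $N$ to the next.

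For $g=T+1$, the meetings occur when $\tau\bmod N$ is within $M/2$ of $(T+1)\Delta$. This is after the last gate of one run and before the first gate of the next. A beacon has $u=M$, which forces $r=l=M$, and so it is lit precisely when $\tau\equiv(T+1)\Delta$. At these times every data cell of its level is a port.

Thus whenever a level has a port, its moving contents are $0$ and its registers are obtained from those at time $0$ by an integer power of its program. This power permutes the clean states. The rest of~(i) follows, and so does~(ii).

For~(iii), note that a port or lit beacon of level $j'$ occurs only at times divisible by $q_{j'}$ and not by $q_{j'+1}$. So a port and a lit beacon of $z$ have the same level $j'$. If the port is a copy of register $i'$, their distance is congruent to $3q_{j'}(M_{j'}-i')$ modulo $q_{j'+1}$, and hence is also divisible by $q_{j'}$ and not by $q_{j'+1}$. If this distance is $\delta$, then $j'=j$ and $i'=i$, and $t$ is $j$-good because the beacon is lit. Conversely, at a $j$-good time every site of $\xi_j(i)+p\Z$ has the required property.
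\end{proof}

\subsection{Addressing a register}
Put $Y=X\times X\times Z$ and $Y_t=X\times X\times Z_t$, and write points of $Y$ as $(x,y,z)$. Let $U[n]$ denote the stationary content of $z$ at the site $n$. The shifts of the sets $Y_t$ have dense union, and so two automorphisms of $Y$ that agree on every $Y_t$ are equal.

Let $S$ consist of the following maps.
\begin{itemize}
\item The map $\beta$ on the third factor, the shifts $\sigma_1$ and $\sigma_2$ on the first and second factors, and the exchange $\varepsilon$ of the first two factors.
\item For $\kappa\in\Sym(\Sigma\times\Sigma\times D)$, the map $a_\kappa$ that applies $\kappa$ to $(x[n],y[n],U[n])$ at every port $n$.
\item For $\lambda\in\Sym(\Sigma)$, the map $b_\lambda$ that applies $\lambda$ to $x[n]$ at every lit beacon $n$.
\end{itemize}
By Lemma~\ref{lem:lanes}(ii), the block code $a_\kappa$ and its inverse preserve each $Y_t$, and hence preserve $Y$. So $S$ is a finite subset of $\Aut(Y)$.

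As in Barrington's theorem~\cite{Ba} and in~\cite{CS}, a commutator can test two conditions at once.

\begin{lemma}\label{lem:address}
Let $i$ be a data register of $\Pi_j$, let $p=q_{j+1}$ and let $|m|\le2p$. There is an element of $\langle S\rangle$ of length $O(p)$ that acts on $Y_t$ as follows. If $t$ is $j$-good, it exchanges $x[m+bp]$ with the first coordinate of $U[\xi_j(i)+bp]$ for every $b\in\Z$. Otherwise it is the identity. The same holds with $y$ in place of $x$.
\end{lemma}

\begin{proof}
Let $\delta<p$ be as in Lemma~\ref{lem:lanes}(iii), and let $J$ be the set of sites described there. The map $\sigma_1^\delta b_\lambda\sigma_1^{-\delta}$ applies $\lambda$ to $x[n]$ whenever $n+\delta$ is a lit beacon. Both this map and $a_\kappa$ act site by site, and neither changes a label. Their commutator therefore applies $[\kappa,\lambda\times\id\times\id]$ at the sites of $J$ and does nothing elsewhere. Conjugating by the maps $a_{\kappa'}$, we obtain every conjugate of this permutation on the same sites.

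These conjugates generate a nontrivial normal subgroup of $\Sym(\Sigma\times\Sigma\times D)$. The set $\Sigma\times\Sigma\times D$ has at least $16$ elements, and so this subgroup contains every even permutation. Thus any even permutation can be applied at the sites of $J$ by a word of length $O(p)$. Exchanging $x[n]$ or $y[n]$ with the first coordinate of $U[n]$ is even, because it ignores the factor $\Z/2\Z$ of $D$. This proves the lemma for $m=\xi_j(i)$. As $0<\xi_j(i)<p$, the general case follows on conjugating by a power of $\sigma_1$ or $\sigma_2$ with exponent $O(p)$.
\end{proof}

\subsection{Short words}
We use the factorization of $\psi\times\psi^{-1}$ into conjugates of local exchanges, as in Arrighi, Nesme and Werner~\cite{ANW}.

\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
Fix $k$ and write $\psi=\psi_k$, $\pi=\pi_k$, $r=w_k$ and $L=6r+1$. Both $\psi$ and $\psi^{-1}$ have range at most $r$. Let $j\ge1$ be least with $r\le s_j$, and put $p=q_{j+1}$. Then $s_j\le r^2$, so $p=O(r^{26})$ by~\eqref{eq:period}. Also $L\le M_j<p$.

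For $I\subset\Z$, let $\varepsilon_I$ be the map of $X\times X$ that exchanges $x[n]$ and $y[n]$ for all $n\in I$, and set
\[
E_I=(\psi^{-1}\times\id)\circ\varepsilon_I\circ(\psi\times\id).
\]
Similarly, let $e$ be the permutation of $\Sigma^L\times\Sigma$ that applies $\pi$ to the word, exchanges the central letter of the result with the single letter, and then applies $\pi^{-1}$ to the word.

We claim that if $I=m+p\Z$, then $E_I$ applies $e$ to
\[
\bigl(x[c-3r]\cdots x[c+3r],\ y[c]\bigr)
\]
for every $c\in I$, and changes nothing else. These windows are disjoint, since $L<p$. The map $E_I$ fixes $x[n]$ when $n$ is at distance greater than $r$ from $I$. If $|n-c|\le r$ with $c\in I$, the new value of $x[n]$ is obtained by applying the local rule of $\psi^{-1}$ within $(\psi x)[c-2r]\cdots(\psi x)[c+2r]$, after the central letter is replaced by $y[c]$. So this value, and likewise the new value $(\psi x)[c]$ of $y[c]$, depends only on the displayed letters. The same description applies when $x$ is replaced by the $L$-periodic extension of the window, $y$ by a constant point and $I$ by $c+L\Z$. In that case the map is $e$ by definition, and the claim follows.

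Now let $0\le m<p$. Multiplying $L$ elements given by Lemma~\ref{lem:address}, we obtain a word $A_m$ of length $O(Lp)$ with the following effect at $j$-good times: for every $b$, it exchanges the window of $x$ of length $L$ centered at $m+bp$ with the first coordinates of the $L$ data registers of $\pi$ in copy $b$ of $\Pi_j$. Let $B_m$ be the element that, at $j$-good times, exchanges $y[m+bp]$ with the first coordinate of the central one of these registers. Set
\[
W_m=A_m^{-1}\,\beta^{-p}B_m\beta^{p}\,A_m.
\]

If $t$ is not $j$-good, then neither is $t+p$, and $W_m$ is the identity on $Y_t$. Suppose that $t$ is $j$-good. By Lemma~\ref{lem:lanes}(i), the map $\beta^p$ applies $\pi$ to the registers in question and acts independently on all other data, which $B_m$ does not touch. Hence $\beta^{-p}B_m\beta^p$ applies $e$ to the first coordinates of these registers together with $y[m+bp]$, and fixes everything else. Conjugation by $A_m$ transfers this action to the windows of $x$ and restores $z$. By the claim, $W_m=E_{m+p\Z}\times\id$ on $Y_t$.

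It follows that $W=W_0W_1\cdots W_{p-1}$ equals $E_\Z\times\id$ on $Y_t$ when $t$ is $j$-good, and is the identity on every other $Y_t$. Exactly one of any $p$ consecutive times is $j$-good. Since $\beta$ acts only on $z$, which $W$ fixes, we obtain
\[
\prod_{u=0}^{p-1}\beta^{-u}W\beta^{u}=E_\Z\times\id
\]
on every $Y_t$, and hence on $Y$. Finally, $E_\Z(x,y)=(\psi^{-1}y,\psi x)$, and so composing with $\varepsilon$ gives $\hat\psi$.

Each $W_m$ has length $O(p^2)$, and $W$ has length $O(p^3)$. Therefore $\ell_S(\hat\psi)=O(p^4)=O(w_k^{104})$.
\end{proof}

\section{Range distortion and group distortion}\label{sec:range}

We now compare $C_\phi$ with $R_\phi$. Iterating a reversible cellular automaton is known to capture polynomial space~\cite{E}. We show that this remains so when information is only allowed to travel at logarithmic speed.

\subsection{Computing by sweeps}
Let $B$ be an alphabet and let $\gamma$ be a permutation of $B\times B$. On words indexed by $[0,N]$, let $\gamma_i$ apply $\gamma$ at the positions $i,i+1$. We call $\Gamma_N=\gamma_{N-1}\circ\dots\circ\gamma_0$ a \emph{sweep}.

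\begin{lemma}\label{lem:sweep}
Let $\CL$ be decidable in space $s(m)$, where $s(m)\ge m$ is a polynomial. There are an alphabet $B$, a subset $B_1\subset B$ and a permutation $\gamma$ of $B\times B$ with the following property. For each $m$ there are $N=O(s(m))$ and a map $u\colon\{0,1\}^m\to B^{N+1}$, each output letter of which depends on at most one input bit, such that $w\in\CL$ if and only if one of the words
\[
\Gamma_N^{2^e}(u(w)),\qquad 0\le e\le O(s(m)),
\]
contains a letter of $B_1$.
\end{lemma}

\begin{proof}
Take the reversible machine of Theorem~\ref{thm:LMT}, and choose $N$ and the position of the input so that on inputs of length $m$ it stays in $[1,N-1]$. A letter of $B$ is a tape symbol, possibly accompanied by a \emph{token} $(q,\pm,\eta)$ consisting of a state, a sign and a bit. Let $B_1$ be the set of letters whose token has bit $1$. Let $u(w)$ be the initial configuration on input $w$, with sign $+$ and bit $0$.

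Define an involution $\alpha$ of $B\times B$ as follows. For each transition $(q,a)\to(q',a')$ that moves right, each tape symbol $c$ and each bit $\eta$, it exchanges
\[
\bigl((a;q,+,\eta),\ c\bigr)\quad\text{and}\quad\bigl(a',\ (c;q',-,\eta)\bigr).
\]
For transitions that move left it exchanges the mirror images of these pairs, and it fixes all other pairs. It is well defined because the machine is deterministic and reversible. Let $\rho$ be the permutation of $B$ that reverses the sign of a token, and also changes its bit if the state is accepting and the sign was $+$. Put $\gamma=(\rho\times\id)\circ\alpha$.

Consider a sweep of a word with one token, which stays in $[1,N-1]$. If the token has sign $+$, then $\alpha$ can move it only across the edge used by the next transition. If it has sign $-$, then $\alpha$ can move it only across the edge used by the preceding transition. After a move, the only edge it can cross is the one just crossed. So it moves at most once in the sweep, and $\rho$ is then applied to it exactly once. Thus a sweep performs one step of the machine if the sign is $+$, and undoes one step if the sign is $-$, preserving the sign in both cases. When the required step does not exist, it applies only $\rho$.

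If $w\notin\CL$, the bit therefore remains $0$. If $w$ is accepted after $T$ steps, the token runs back and forth along the computation, and its bit is $1$ after $n$ sweeps whenever $T+1\le n\le3T+2$. This interval contains a power of $2$, and $T\le2^{O(s(m))}$.
\end{proof}

\subsection{Slow automorphisms with hard powers}

\begin{thm}\label{thm:hard}
Let $\CL$ be decidable in space $s(m)$, where $s(m)\ge m$ is a polynomial. There are an automorphism $\phi$ of a full shift, of infinite order and logarithmic range, and a constant $b$ such that $\CL\cap\{0,1\}^m$ has circuits of size
\[
O\bigl(s(m)^2\,C_\phi(2^{b\,s(m)})\bigr).
\]
\end{thm}

\begin{proof}
We use the machine $\mathcal M$ of Theorem~\ref{thm:smart} to drive the sweeps of Lemma~\ref{lem:sweep}. Its heads are confined by arrows and reverse time when blocked, a device of Kari and Ollinger~\cite{KO}. Let $A$ and $Q$ be the tape alphabet and state set of $\mathcal M$, and put
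\[
\Sigma=A\times B\times\bigl(\{\rightarrow,\leftarrow\}\cup(Q\times\{+,-\})\bigr).
\]
We call the last coordinate the \emph{mark}, and call a mark in $Q\times\{+,-\}$ a \emph{head}. Cut a point of $\Sigma^\Z$ between $n$ and $n+1$ whenever the mark at $n$ is not $\rightarrow$ and the mark at $n+1$ is not $\leftarrow$. The resulting intervals are \emph{zones}. The marks in a zone consist of a run of $\rightarrow$, then at most one head, then a run of $\leftarrow$. Moving a head within its zone, and adjusting the arrows to point to it, does not change the cuts.

Define $\phi$ to fix zones without a head and to act on the others as follows. A head of sign $+$ performs one step of $\mathcal M$ on the $A$-track, and a head of sign $-$ performs one step of $\mathcal M^{-1}$. If that step would leave the zone, it is not performed and the sign is reversed instead. In addition, when a head of sign $+$ moves from $n$ to $n+1$ we apply $\gamma$ to the $B$-letters at $n,n+1$, and when it moves from $n+1$ to $n$ we apply $\gamma^{-1}$ to them. Heads of sign $-$ leave the $B$-track alone.

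This is a sliding block code. If the $B$-track is ignored, its inverse is its conjugate by the reversal of all signs. It acts on the $B$-track by a bijection determined by the other tracks. So $\phi\in\Aut(\Sigma^\Z)$. It has infinite order, since $\mathcal M$ has no periodic configuration and a zone can be all of $\Z$.

During $n$ steps of $\phi$ or $\phi^{-1}$, a head passes only through configurations that are within $n$ steps of its initial one along an orbit of $\mathcal M$. So it stays within $O(\log n)$ sites of its initial position. The cuts are fixed and no other head enters its zone, and so its effect is determined by the initial letters within distance $O(\log n)$. Hence $R_\phi(n)=O(\log n)$.

Fix $m$, and let $N$ be as in Lemma~\ref{lem:sweep}. In a forward orbit of $\mathcal M$ the head position is unbounded, as otherwise the orbit would be periodic. Replacing $\mathcal M$ by its mirror image at the outset if necessary, we may take an orbit in which the head starts at $-1$ and later reaches $N+1$. Let $c_1,\dots,c_h$ be the configurations strictly between the first visit to $N+1$ and the last earlier visit to $-1$. Their heads lie in $[0,N]$, beginning at $0$ and ending at $N$. They are distinct and agree outside $[0,N]$, so $h\le2^{O(N)}$.

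Let $x_w\in\Sigma^\Z$ have the zone $[0,N]$, carrying $c_1$ with sign $+$ and with $u(w)$ on the $B$-track, and let it be independent of $w$ elsewhere. Under $\phi^{2h}$, the head runs through $c_1,\dots,c_h$, reverses its sign, runs back to $c_1$, and reverses its sign again. On the outward trip it follows a walk from $0$ to $N$. Each backtrack in this walk contributes a pair $\gamma_i,\gamma_i^{-1}$ that cancels, and so the total effect on the $B$-track is $\Gamma_N$. The return trip has no effect on that track. Therefore the $B$-track of $\phi^{2h\cdot2^e}(x_w)$ on $[0,N]$ is $\Gamma_N^{2^e}(u(w))$.

By Lemma~\ref{lem:sweep}, we can decide whether $w\in\CL$ by computing $N+1$ letters of each of $O(s(m))$ points $\phi^n(x_w)$, where the exponents $n\le2^{O(s(m))}$ do not depend on $w$. Each letter of $x_w$ depends on at most one bit of $w$. This gives a circuit of the stated size.
\end{proof}

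\subsection{An equivalence}
In the other direction, the powers of an automorphism can always be computed in little space.

\begin{lemma}\label{lem:space}
Suppose that $\PSPACE\subset\Ppoly$. Then for every automorphism $\phi$ of a full shift and all $n\ge2$,
\[
C_\phi(n)\le\bigl(2+R_\phi(n)+\log n\bigr)^{O(1)}.
\]
\end{lemma}

\begin{proof}
Given a word $v$ indexed by $[-R,R]$ and an integer $m$ in binary, let $x$ be the $(2R+1)$-periodic extension of $v$. We can compute $\phi^m(x)[0]$ in polynomial space, by storing one period and applying $\phi^{\pm1}$ repeatedly. By hypothesis, each binary digit of this letter is then computed by circuits of size polynomial in the length of $(v,m)$. Fix $|m|\le n$ and take $R=R_\phi(n)$. The resulting circuit computes the local rule of $\phi^m$.
\end{proof}

\begin{thm}\label{thm:equiv}
The following are equivalent, where $\phi$ ranges over the automorphisms of infinite order of all full shifts.
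\begin{enumerate}
\item $\PSPACE\subset\Ppoly$.
\item If $R_\phi(n)=(\log n)^{O(1)}$, then $\hat\phi$ is polylogarithmically distorted in the group $\langle S\rangle$ of Theorem~\ref{thm:main}.
\item If $\phi$ has logarithmic range, then some enlargement $\Phi\in\Aut(Y)$ of $\phi$ is polylogarithmically distorted in $\Aut(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:space} and Theorem~\ref{thm:main} show that (1) implies (2). Since $\hat\phi$ is an enlargement of $\phi$, (2) implies (3). Assume (3), let $\CL\in\PSPACE$, and let $\phi$ be given by Theorem~\ref{thm:hard}. By Proposition~\ref{prop:lower}, we have $C_\phi(n)=(\log n)^{O(1)}$. The circuits of Theorem~\ref{thm:hard} then have size $s(m)^{O(1)}$, and so $\CL\in\Ppoly$.
\end{proof}

The first two parts of the next corollary concern the automorphism group of the full shift itself.

\begin{cor}\label{cor:final}
\leavevmode
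\begin{enumerate}
\item If $\PSPACE\not\subset\Ppoly$, then some automorphism $\phi$ of a full shift $X$, of infinite order and logarithmic range, is not polylogarithmically distorted in $\Aut(X)$. In particular, it is not exponentially distorted.
\item Suppose that for some $\delta>0$, a language decidable in linear space requires circuits of size $2^{\delta m}$ for infinitely many $m$. Then $\phi$ and $\epsilon>0$ can be chosen so that, for every finite $S\subset\Aut(X)$ with $\phi\in\langle S\rangle$, we have $\ell_S(\phi^n)\ge n^\epsilon$ for infinitely many $n$.
\item If some infinite order automorphism $\phi$ of a full shift has $R_\phi(n)\le n^{o(1)}$ and has no distorted enlargement, then $\PSPACE\not\subset\Ppoly$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:equiv}, because $\phi$ is an enlargement of itself. For (2), apply Theorem~\ref{thm:hard} with $s(m)=m$. By Proposition~\ref{prop:lower}, for infinitely many $m$ there is $n\le2^{bm}$ with $\ell_S(\phi^n)\ge2^{\delta m/3}$, and so we can take $\epsilon=\delta/(3b)$. For (3), if $\PSPACE\subset\Ppoly$, then Lemma~\ref{lem:space} and Theorem~\ref{thm:main} give $\ell_S(\hat\phi^n)\le n^{o(1)}$.
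\end{proof}

\section{Open questions}\label{sec:questions}

The subshift $Z$ is not of finite type. It supplies blank workspace, and it supplies markers at every scale, even when $x$ and $y$ are periodic.

\begin{question}
Does Theorem~\ref{thm:main} hold with $Z$ a full shift?
\end{question}

Corollary~\ref{cor:final}(3) does not apply to automorphisms whose range is only slightly sublinear, and it leaves room for obstructions that disappear upon enlargement. So the following might be answered without proving that $\PSPACE\not\subset\Ppoly$.

\begin{question}
Does some full shift $X$ have a range distorted automorphism of infinite order that is undistorted in $\Aut(X)$?
\end{question}

The local exchanges used in Section~\ref{sec:construction} do not preserve $X\times X$ for a general subshift $X$, and our subshift $Z$ has positive entropy.

\begin{question}
Is there a version of Theorem~\ref{thm:main} for an arbitrary subshift $X$, in which the enlarged shift has zero entropy whenever $X$ does?
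\end{question}

\end{document}
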